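\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theoA}{Theorem \ref{thm:sl}}
\newtheorem*{theoB}{Theorem \ref{thm:main}}
\newtheorem*{theoC}{Theorem \ref{thm:sharp}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathrm F}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\Aut}{\mathrm{Aut}_C}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Link-homotopy of codimension two embeddings in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$--string link is an embedding of copies of $S^{k-1}\times[0,1]$ in the $(k+2)$--ball with standard boundary. We prove that, for every $k\ge2$, Milnor invariants classify $k$--string links up to link-homotopy. This answers a question of Audoux, Meilhan and Wagner, who treated the case $k=2$ and the ribbon case. For $k\geq 3$, the same invariants classify the codimension two embeddings of any $k$--manifold which has no reduced homology below the middle dimension on each component and is bounded by homology spheres, however the boundary is knotted. The range of dimensions is optimal, and string links with cross-section $\Sigma$ are classified by Milnor invariants exactly when $\Sigma$ is a homology sphere.
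\end{abstract}

\maketitle

\section{Introduction}

A \emph{link-homotopy} is a deformation of a link in which a component may cross itself, but not the others. Milnor introduced this relation, together with the invariants that bear his name, in \cite{Milnor}. Habegger and Lin later proved that these invariants classify classical string links up to link-homotopy \cite{HL}.

In higher dimensions, spherical links of codimension two are all link-homotopically trivial. This is due to Bartels and Teichner for $2$--spheres \cite{BT}. In general it follows from Bartels' theorem that such links bound disjoint singular disks \cite{Bartels}, and from the theorem of Borodzik, Powell and Teichner that concordance implies link-homotopy \cite{BPT}. Manifolds with boundary behave differently. Audoux, Meilhan and Wagner showed that $2$--string links, which are knotted annuli in the $4$--ball, are classified up to link-homotopy by Milnor invariants \cite[Thm.~4.8]{AMW}. This was extended to self-concordances of slice links in \cite{MY}, and to punctured $2$--spheres with slice boundary in \cite{AMY}. For $k$--string links with $k\ge 3$, only \emph{ribbon} objects were classified \cite[Thm.~5.1]{AMW}, on the basis of \cite{ABMW}, and it is asked in \cite[Rem.~5.3]{AMW} whether this assumption can be removed.
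\medskip

Our first result answers this question. Here $\Aut(\RF_n)$ is the group of automorphisms of the reduced free group which send each generator to one of its conjugates.

\begin{theoA}
For every $k\ge2$, Milnor invariants classify $k$--string links up to link-homotopy. Every $k$--string link is link-homotopic to a ribbon one, and the link-homotopy classes with $n$ components form a group isomorphic to $\Aut(\RF_n)$.
\end{theoA}

This is a special case of a theorem in which the components need not be punctured spheres and the boundary need not be trivial, or even slice. For $k\ge3$, call a proper embedding of a compact oriented $k$--manifold $M$ in $B^{k+2}$ an \emph{admissible link} if
\[
H_j(M)=0\quad\text{for }0<j<k/2
\]
and $\p M$ is a union of homology spheres, possibly empty. This puts no condition on the embedding. For $k=2$, see Definition \ref{def:adm}.

\begin{theoB}
Two admissible links $M\to B^{k+2}$ which agree on $\p M$ are link-homotopic if and only if they have the same Milnor invariants.
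\end{theoB}

For closed $M$ there are no invariants. Thus all codimension two links of homology spheres of dimension at least $2$, and all links of closed simply connected $4$--manifolds in $S^6$, are link-homotopically trivial.

The range $0<j<k/2$ cannot be shortened, for any $k\geq 3$ (Remark \ref{rem:range}). For string links we determine exactly when the classification holds. Given a closed connected oriented codimension two submanifold $\Sigma\subset B^{k+1}$, a \emph{$\Sigma$--string link} is an embedding of $n$ copies of $\Sigma\times[0,1]$ in $B^{k+1}\times[0,1]$ which starts and ends at $n$ parallel copies of $\Sigma$.

\begin{theoC}
Let $k,n\ge2$. Milnor invariants classify $n$--component $\Sigma$--string links up to link-homotopy if and only if $\Sigma$ is an integral homology sphere.
\end{theoC}

The proof in \cite{AMW} uses surface diagrams and Roseman moves. Ours is homotopy-theoretic, and can be outlined as follows. Two links $T$ and $T'$ with the same boundary fit together into a closed link $N$ in the boundary of a $(k+3)$--ball. If their invariants agree, then $N$ is the pull-back of a \emph{model}, which is a family of disjoint immersed codimension two planes in a large Euclidean space. We extend the classifying map over the ball so that it oscillates very fast. Then $N$ bounds disjoint immersed framed manifolds whose skeleta, up to the middle dimension, can be coned off. Freudenthal's theorem turns these manifolds into a singular concordance from $T$ to $T'$. For odd $k$ some Whitehead products remain, and finger moves remove them.

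\begin{remark}
Several ideas come from earlier work. Making a link complement nilpotent by finger moves is the idea of \cite{BT,Bartels}, although we do not use the theorems of these papers. Maps to classifying spaces of free nilpotent groups were used for links by Orr \cite{Orr} and Cochran \cite{Cochran}. Lemma \ref{lem:graph} is an elementary relative of the constructions of $UV^k$--maps, see \cite{BFM}. The last step for odd $k$ is a homotopy version of Teichner's use of symmetric surgery \cite{Teichner}.
\end{remark}

\begin{remark}
The passage from singular concordance to link-homotopy is proved in \cite{BT} for surfaces, in \cite{BPT} for immersions of codimension at least two, and in \cite{Melikhov} in codimension at least three. We need it for continuous maps and relative to the boundary, so we include a proof of this form.
\end{remark}

Section \ref{sec:prelim} defines the links and their invariants. Section \ref{sec:model} constructs the models and the classifying map. Theorems \ref{thm:main} and \ref{thm:sl} are proved in Section \ref{sec:class}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. Appendix \ref{app} deals with singular concordance.

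\section{Preliminaries}\label{sec:prelim}

Throughout, $k\ge2$, $m=k+2$ and $I=[0,1]$. Homology has integer coefficients unless otherwise stated, and corners are rounded when needed.

\subsection{Links and string links}

Let $M$ be a smooth compact oriented $k$--manifold with components $M_1,\dots,M_n$. A \emph{link} is a smooth embedding $T:M\to B^m$, transverse to $\p B^m$, with $T^{-1}(\p B^m)=\p M$. A \emph{link map} is a continuous map which sends distinct components to disjoint sets. A \emph{link-homotopy} is a homotopy through link maps, fixed on $\p M$.

Let $T$ and $T'$ be links which agree on $\p M$. A \emph{singular concordance} between them is a link map $M\times I\to B^m\times I$ which is $T\times 0$ on $M\times 0$, is $T'\times 1$ on $M\times1$, and is $T\times\id$ on $\p M\times I$. The trace of a link-homotopy is an example.

\begin{defi}
Fix a trivial link of $n$ spheres $S^{k-1}_i$ in the interior of $B^{k+1}$. A \emph{$k$--string link} is a link $\sqcup_i\,S^{k-1}_i\times I\to B^{k+1}\times I$ which is the inclusion on the boundary.
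\end{defi}

\begin{defi}\label{def:adm}
A link $T:M\to B^m$ is \emph{admissible} if either
\begin{itemize}
\item $k\ge3$, $H_j(M)=0$ for $0<j<k/2$, and each component of $\p M$ is a homology sphere; or
\item $k=2$, $M$ has genus zero, and all $\overline\mu$--invariants \cite{Milnor2} of the classical link $T(\p M)$ vanish.
\end{itemize}
\end{defi}

String links are admissible. Given an admissible link $T$, we write $L=T|_{\p M}$, and we denote by $X_T\subset B^m$ and $X_L\subset \p B^m$ the exteriors. We fix a trivialization $M\times D^2$ of the tubular neighborhood of $T$. For $k=2$ we take it to induce the zero framing on $L$, as the Seifert framing does. If two admissible links agree on $\p M$, we choose their trivializations to agree there; for $k\geq 3$ this is possible because $H^1(\p M)=0$.

Let $\Gamma_qG$ be the lower central series of a group $G$, and $\Gamma_\omega G=\bigcap_q\Gamma_qG$. Then
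\begin{equation}\label{eq:loops}
\text{loops in $M\times 1$ lie in $\Gamma_\omega\pi_1X_T$,\quad and loops in $\p M\times1$ lie in $\Gamma_\omega\pi_1X_L$,}
\end{equation}
where $1\in \p D^2$. Indeed, for $k\ge3$ the components of $M$ and $\p M$ have perfect fundamental groups. For $k=2$ the longitudes of $L$ lie in $\Gamma_\omega\pi_1X_L$ by hypothesis, and $\pi_1M_i$ is normally generated by boundary circles.

\subsection{Milnor invariants}

Let $\F_n$ be the free group on $x_1,\dots,x_n$. The \emph{reduced free group} $\RF_n$ is its largest quotient in which the normal closure $A_i$ of each $x_i$ is abelian. It is nilpotent \cite{Milnor}. We use the following variant of Stallings' theorem \cite{Stallings}.

\begin{lemma}\label{lem:rho}
Let $X$ be a connected manifold, and let $x_1,\dots,x_n\in G=\pi_1X$ represent a basis of $H_1(X)\cong\Z^n$. Let $\Pi$ be $\F_n/\Gamma_q\F_n$ or $\RF_n$. Suppose that $H_2(X)$ is generated by maps $S^1\times S^1\to X$ for which either
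\begin{enumerate}
\item[(a)] one factor lies in $\Gamma_\omega G$; or
\item[(b)] $\Pi=\RF_n$, and both factors are conjugates of $x_i^{\pm1}$ for the same $i$.
\end{enumerate}
Then there is a unique homomorphism $G\to\Pi$ sending each $x_i$ to $x_i$.
\end{lemma}

\begin{proof}
The $x_i$ generate every nilpotent quotient of $G$, which gives uniqueness. Suppose the homomorphism constructed modulo $\Gamma_s\Pi$, and let $A=\Gamma_s\Pi/\Gamma_{s+1}\Pi$. The obstruction to lifting it modulo $\Gamma_{s+1}\Pi$ lies in $H^2(X;A)=\mathrm{Hom}(H_2(X),A)$. Its value on a torus is the commutator of lifts of the two factors. In case (a) one lift is central. In case (b) both lie in the image of $A_i$, up to central elements. So a lift exists, and we correct its values on the $x_i$ by a homomorphism $H_1(X)\to A$.
\end{proof}

Let $T$ be admissible. By duality, $H_2(X_T)$ and $H_2(X_L)$ are generated by the normal tori over loops in $M$ and in $\p M$. By \eqref{eq:loops} and Lemma \ref{lem:rho}, any choice of one meridian per component identifies the nilpotent quotients of $\pi_1X_T$, and those of $\pi_1X_L$, with those of a free group.

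Let $C_{i,0},C_{i,1},\dots$ be the components of $\p M_i$. Fix arcs $w_{i,r}$ in $X_L$ from a basepoint to $C_{i,r}\times1$, disjoint except at the basepoint. If $M_i$ is closed, choose instead an arc $w_{i,0}$ in $X_T$ ending on $M_i\times 1$; we call this choice a \emph{basing}. Let $x_i$ be the meridian based by $w_{i,0}$, and let $\rho_T:\pi_1X_T\to\RF_n$ be given by Lemma \ref{lem:rho}. The \emph{longitudes} of $T$ are
\[
\lambda_{i,r}=\rho_T\big(w_{i,0}\,\gamma\, w_{i,r}^{-1}\big)\in\RF_n\qquad(r\ge1),
\]
where $\gamma$ is any path in $M_i\times1$ with the appropriate endpoints.

\begin{defi}
The \emph{Milnor invariants} of $T$ are the coefficients of the monomials $X_{j_1}\cdots X_{j_s}$, with $j_1,\dots,j_s,i$ pairwise distinct, in the Magnus expansions $x_j\mapsto 1+X_j$ of the $\lambda_{i,r}$.
\end{defi}

The Magnus expansion modulo monomials with repetitions is injective on reduced free groups \cite{Milnor}. So these numbers carry the same information as the classes of the $\lambda_{i,r}$ in $\RF_n/A_i$. For $2$--string links they are the invariants $\mu^{(4)}$ of \cite{AMW}. If $M$ has closed components, ``having the same Milnor invariants'' means having the same invariants for suitable basings.

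\begin{prop}\label{prop:inv}
Singularly concordant admissible links have the same Milnor invariants.
\end{prop}

\begin{proof}
Make the concordance a product near the boundary, and then smooth and generic. Let $X$ be its complement, and let $V\subset M\times I$ be the set of points where it is an immersion and which are not multiple points. The complement of $V$ consists of transverse double points, of codimension $2$, and of a set of codimension at least $3$. In particular, all meridians of one component are conjugate.

A $2$--cycle in $X$ bounds a generic $3$--chain in the ball, which meets the concordance along loops of $V$. So $H_2(X)$ is generated by the normal tori over generators of $H_1(V)$. As generators we can take small loops around the double locus and, if $k=2$, the circles of $\p M$. These give tori of types (b) and (a). Hence $\rho_T$ extends to $\rho:\pi_1X\to\RF_n$.

The restriction of $\rho$ to $\pi_1X_{T'}$ sends meridians to conjugates of the generators. It is therefore onto, and equals $\rho_{T'}$ for a suitable basing. Modulo $A_i$, the map $\rho$ factors through the group of the complement of the components other than the $i$th. In that complement the loops defining $\lambda_{i,r}$ for $T$ and $T'$ are homotopic.
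\end{proof}

\section{Links with equal invariants are induced from a model}\label{sec:model}

\subsection{Models and finger moves}

Let $\ell=2m+6$. Fix $n$ disjoint planes $\Delta_i=\{\mathrm{pt}\}\times\R^{\ell-2}$ in $\R^\ell$, with union $\Delta$. Fix also smooth disks $d_i:D^2\to\R^\ell$ with a common basepoint $d_i(1)$, such that $d_i$ meets $\Delta$ only at $d_i(0)\in\Delta_i$, transversally. We write $x_i$ for the loop $d_i|_{S^1}$.

\begin{defi}
A \emph{model} is an immersion $g:\Delta\to\R^\ell$ which is a link map, and which coincides with the inclusion outside a compact set and over a neighborhood of the disks $d_i$. We write $P_i=g(\Delta_i)$ and $P=\bigcup_iP_i$.
\end{defi}

If $f:V\to\R^\ell$ is transverse to $g$, its \emph{pull-back} consists of the manifolds
\[
\{(v,y)\in V\times\Delta_i\ :\ f(v)=g(y)\},\qquad i=1,\dots,n.
\]
They are immersed in $V$ with disjoint images. Their normal bundles are framed, since $\Delta_i$ is contractible.

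A \emph{tube} is a smooth map $D^2\times S^1\to\R^\ell$, equal to some $d_i$ on $D^2\times1$, which is transverse to $g$ and whose pull-back is $0\times S^1$ with the product framing.

\begin{lemma}\label{lem:finger}
Let $g$ be a model, and let $\Lambda\subset\R^\ell$ be a finite union of smooth simplices of dimension at most $m+1$ containing the disks $d_i$. Let $y:S^1\to\Lambda\setminus P$ and $\beta:S^j\to\Lambda\setminus P$ be based maps, with $1\le j\le m$. Suppose that $y$ is conjugate to $x_i$ in $\pi_1(\R^\ell\setminus P)$, and that $\beta$ is null-homotopic in the complement of $P\setminus P_i$.

Then there is a model, equal to $g$ over a neighborhood of $\Lambda$, in whose complement $y\vee\beta$ extends over $S^1\times S^j$. If $j=1$ and $y=x_i$, the extension can be chosen to bound a tube.
\end{lemma}

\begin{proof}
Represent $\beta$ by the boundary of an embedded disk $E$ which misses $P\setminus P_i$, together with a path to the basepoint. Continue this path along the loop that conjugates $x_i$ to $y$, and then to a point of $P_i$ near $d_i(0)$. This gives an arc $\alpha$ from $\p E$ to $P_i$. By general position, $E\cup\alpha$ is embedded and misses $\Lambda$.

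Thicken $E\cup\alpha$ to a thin $(\ell-1)$--ball $R$, attached to $P_i$ along a small $(\ell-2)$--disk at the end of $\alpha$, and push that disk across $R$. The result is a model whose new multiple points lie near $E\cap P_i$, hence away from $\alpha\cup\p E$. Consider its normal circle bundle over a parallel copy of $\alpha\cup\p E$, which starts at $d_i(0)$ and runs in $\p R$. Trivialize this bundle by the outer normal of $R$; this trivialization extends over $\Delta_i$. We obtain a map of $S^1\times S^j$ to the new complement. Its two factors are homotopic to $y$ and $\beta$, because by general position the homotopies in the old complement miss $E\cup\alpha$, and so miss $R$ if $R$ is thin. For $j=1$ and $y=x_i$, the normal disk bundle gives the tube.
\end{proof}

\begin{prop}\label{prop:K}
Let finitely many pairs $(i,b)$ be given, with $b$ in the normal closure of $x_i$ in $\F_n$. There is a CW--complex $K\supset\bigvee_nS^1$, with a torus $S^1\times S^1\to K$ extending $x_i\vee b$ for each pair, such that:
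\begin{enumerate}
\item $\pi_1K=\RF_n$, and this group acts nilpotently on $\pi_jK$ for $2\le j\le m$;
\item $K$ is an increasing union of finite complexes, each of which maps to the complement of some model, by a map which sends the circles to the $x_i$ and the given tori to boundaries of tubes.
\end{enumerate}
\end{prop}

\begin{proof}
Starting from $\bigvee_nS^1$, we attach cells one at a time. Each is the top cell of a product $S^1\times S^j$, attached by means of a map $y\vee\beta$. We first use the maps $x_i\vee b$. Afterwards we use the maps
\[
y\vee y'\qquad\text{and}\qquad y\vee(y'-1)\alpha,
\]
where $y,y'$ are conjugates of the same $x_i$, and $\alpha$ lies in $\pi_j$ of the complex built so far, $2\le j\le m$. Each finite stage gives countably many such maps up to homotopy, so we can arrange that all of them are eventually used. In every case $\beta$ dies when $x_i$ is killed. Lemma \ref{lem:finger} therefore gives (2) by induction, with $\Lambda$ containing the tubes and the image of the previous stage.

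Clearly $\pi_1K=\RF_n$. Let $\mathfrak a_i$ be the kernel of $\Z[\RF_n]\to\Z[\RF_n/A_i]$. It is generated by the elements $y-1$, with $y$ conjugate to $x_i$, both as a left and as a right ideal. Hence $\mathfrak a_i^2$ annihilates $\pi_jK$. The augmentation ideal is $\mathfrak a_1+\dots+\mathfrak a_n$, and its $(n+1)$st power lies in $\sum_i\mathfrak a_i^2$. This proves (1).
\end{proof}

\subsection{Tame maps}

Let $\mathcal K$ be obtained from $K$ by attaching cells of dimension at least $m+2$, so as to kill $\pi_j$ for all $j>m$. It is a nilpotent space with finitely many non-zero homotopy groups. It is therefore a finite tower of principal fibrations whose fibers are abelian Eilenberg--MacLane spaces \cite[Ch.~II, \S4]{BK}.

For a connected complex $X$, let $B_qX\supset X$ be a classifying space for $\pi_1X/\Gamma_q\pi_1X$. Call a map $X\to\mathcal K$ \emph{tame} if it extends over some $B_qX$. The composite of any map $X'\to X$ with a tame map is tame.

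\begin{lemma}\label{lem:tame}
Let $R\subset X$ be a finite connected graph such that $\pi_1R\to\pi_1X$ is an isomorphism on all nilpotent quotients. Then every map $R\to\mathcal K$ has a tame extension to $X$. Given two tame maps on $X$, every homotopy between their restrictions to $R$ extends to a homotopy between them.
\end{lemma}

\begin{proof}
We use the following result of Bousfield and Kan \cite[Ch.~III, \S6 and Ch.~IV, \S4]{BK}: for a finitely generated free group $F$ and an abelian group $A$ with trivial action, the map
$\varinjlim_q H^*(F/\Gamma_qF;A)\to H^*(F;A)$ is an isomorphism. It gives $\varinjlim_qH^*(B_qX,R;A)=0$.

Now construct the extension, or the homotopy, on $B_qX$, one stage of the tower at a time. Each obstruction lies in a group $H^*(B_qX,R;A)$, so it vanishes after increasing $q$. There are finitely many stages.
\end{proof}

\subsection{The classifying map}

Let $T$ and $T'$ be admissible links which agree on $\p M$, and let $Z=B^m\times I$. The links $T\times0$, $L\times I$ and $T'\times1$ together embed
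\[
N=\textstyle\bigsqcup_iN_i,\qquad N_i=\p(M_i\times I),
\]
in the sphere $\p Z$. Given integers $\epsilon_{i,r}$ for $r\ge1$, we give $N$ the normal framing which is the chosen one on $T$ and $T'$, is constant along $C_{i,0}\times I$, and turns $\epsilon_{i,r}$ times along $C_{i,r}\times I$.

\begin{prop}\label{prop:map}
Suppose that $T$ and $T'$ have the same Milnor invariants. For any integers $\epsilon_{i,r}$, there are a model $g$ and a smooth map $f_0:\p Z\to\R^\ell$, transverse to $g$, whose pull-back is $N$ with this framing.
\end{prop}

\begin{proof}
By hypothesis, $a_{i,r}=\lambda_{i,r}(\lambda'_{i,r})^{-1}$ lies in $A_i$. Apply Proposition \ref{prop:K} to words $b$ representing the elements $a_{i,r}x_i^{-\epsilon_{i,r}}$. Reparametrize the corresponding tori and tubes by turning the first factor $\epsilon_{i,r}$ times along the second. Each torus is then a homotopy $\theta_{i,r}$ from the loop $x_i$ to itself, during which the basepoint runs along $a_{i,r}$.

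Let $\overline X_T$ and $\overline X_{T'}$ be obtained from the exteriors by collapsing each $M_i\times S^1$ to a circle, and let $\overline X_L$ be obtained from $X_L$ by collapsing each $C_{i,r}\times S^1$ to a circle. By \eqref{eq:loops}, this does not change the nilpotent quotients. So Lemma \ref{lem:tame} applies to the graph in $\overline X_T$ formed by the circles and the arcs $w_{i,0}$. It gives a tame map $\phi:\overline X_T\to\mathcal K$ which is constant on these arcs and is $x_i$ on the $i$th circle. This map induces $\rho_T$, so it sends $w_{i,r}$ to a loop representing $\lambda_{i,r}^{-1}$. Define $\phi'$ on $\overline X_{T'}$ in the same way.

The maps induced by $\phi$ and $\phi'$ on $\overline X_L$ are tame. Let $R\subset\overline X_L$ be the union of all the circles and all the arcs $w_{i,r}$. We have $\phi'(w_{i,r})=\phi(w_{i,r})\,a_{i,r}$ in $\pi_1\mathcal K$. Hence there is a homotopy from $\phi$ to $\phi'$ on $R$ which is $\theta_{i,r}$ on the circle of $C_{i,r}$ for $r\ge1$, and is constant on that of $C_{i,0}$. By Lemma \ref{lem:tame} it extends over $\overline X_L$.

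We have defined a map to $\mathcal K$ on $X_T\cup (X_L\times I)\cup X_{T'}$, which is the exterior of $N$. As this exterior has dimension $m$, the map deforms relative to $N\times S^1$ into a finite subcomplex of $K$. Compose it with a map to the complement of a model given by Proposition \ref{prop:K}(2). Finally extend it over $N\times D^2$, using the reparametrized tubes over $C_{i,r}\times I$ for $r\ge1$, and the disks $d_i$ elsewhere. After smoothing we obtain $f_0$.
\end{proof}

\section{Classification up to link-homotopy}\label{sec:class}

In this section $h=\lfloor k/2\rfloor$ and $c=\lfloor (k+3)/2\rfloor$. Thus $c=h+1$ for even $k$, and $c=h+2$ for odd $k$. The ball $Z$ has dimension $k+3\geq 2c$. The notation $(\Theta,\Theta_0)$ always stands for a compact polyhedral pair with $\dim\Theta\le c$. Constants implied by $O(\e)$ depend only on the dimensions.

\subsection{Oscillating graphs}

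\begin{lemma}\label{lem:graph}
Let $V$ be a cube of dimension $e\ge2c$, let $\Omega\subset V$ be open and dense, and let $0<\e<1$. There is a map $u:V\to I$, vanishing on $\p V$, with the following property. For every map $(z,t):\Theta\to V\times I$ with $|t-u(z)|<\e$ on $\Theta_0$, there is a map $z':\Theta\to V$, equal to $z$ on $\Theta_0$, such that at each point of $\Theta$ either
\begin{enumerate}
\item[(i)] $(z',u(z'))$ is $O(\e)$--close to $(z,t)$; or
\item[(ii)] $e=2c$ and $z'\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Triangulate $V$ with mesh less than $\e$. Let $S$ be the union of $\p V$ and the $c$--skeleton. Let $S^*$ be the complementary subcomplex of the barycentric subdivision; it has dimension $e-c-1$. Every point outside $S\cup S^*$ lies on a unique join segment from $S$ to $S^*$. Let $u_0:V\to I$ be the join coordinate, equal to $0$ on $S$ and to $1$ on $S^*$. We take $u=\chi\circ u_0$, with $\chi$ an increasing homeomorphism of $I$.

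Given $(z,t)$, consider the compact sets
\[
\Theta_+=\{t\ge u(z)+\e\},\qquad \Theta_-=\{t\le u(z)-\e\},
\]
which miss $\Theta_0$. Put $z$ in general position near them, without changing it on $\Theta_0$ and changing $u(z)$ by less than $\e$. Then $z(\Theta_-)$ misses $S^*$.

If $e>2c$, then also $z(\Theta_+)$ misses $S$. Wherever $|t-u(z)|\ge2\e$, the point $z$ is therefore outside $S\cup S^*$. There, slide it along its segment until $|t-u(z)|$ has decreased to $2\e$, and leave it fixed elsewhere. This defines a continuous $z'$ satisfying (i).

If $e=2c$, we make our choices more carefully. Take the triangulation generic, so that the interior of each interior $c$--simplex $\sigma$ contains an open ball $O_\sigma$ with closure in $\Omega$. Let $O$ be the open set of points with $u<1-\e$ on the segments issuing from the $O_\sigma$. Take $\chi$ so steep near $0$ that $O\subset\Omega$. These choices do not depend on $(z,t)$.

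Now $z(\Theta_+)\cap S$ is a compact subset of the open interior $c$--simplices. The star of the barycenter of $\sigma$ is the join $\sigma*\p\sigma^*$, where $\sigma^*$ is the dual cell. So an isotopy of $\sigma$ fixed on $\p\sigma$ extends to an $O(\e)$--small isotopy of $V$ which preserves $u$. Compose $z$ with such isotopies, stopped at time $1$ on $\Theta_+$ and at time $0$ on $\Theta_0$, to arrange that $z(\Theta_+)\cap S\subset\bigcup O_\sigma$.

Choose $\psi:\Theta\to I$ equal to $0$ on $\Theta_+\cap z^{-1}(S)$ and to $1$ outside $z^{-1}(O)$, and replace $t$ by $u(z)+\psi\cdot(t-u(z))$. The slide above is now defined. Outside $z^{-1}(O)$ it gives (i). It keeps points of $O$ in $O$, since an upward slide stops at $u\le1-2\e$. So on $z^{-1}(O)$ it gives (ii).
\end{proof}

\begin{prop}\label{prop:fill}
Let $g$ be a model and let $f_0:\p Z\to\R^\ell$ be transverse to $g$. Then $f_0$ extends to a map $f:Z\to\R^\ell$, transverse to $g$, whose pull-back $W=\bigsqcup_iW_i$ has the following property: the $(c-1)$--skeleton of each $W_i$ is null-homotopic in $Z\setminus\bigcup_{j\ne i}f^{-1}(P_j)$.
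\end{prop}

\begin{proof}
Let $Y$ be a large cube which contains the image of $f_0$, the compact set where $g$ is not the inclusion, and the image of that set. Rescale so that $Y=I^\ell$, and extend $f_0$ to a map $Z\to Y$. Let $\e$ be very small compared with the distances between the $P_i$. We identify $Z$ topologically with a cube.

Call a map $F:V\to Y$ \emph{$\eta$--soft} if, for all $a:\Theta\to Y$ and $b:\Theta_0\to V$ with $Fb=a|_{\Theta_0}$, the map $b$ extends over $\Theta$ so that $Fb$ is $\eta$--close to $a$. Define $F_{2\ell}:Z\times I^\ell\times I^\ell\to Y$ coordinatewise by
\[
F_{2\ell}(z,s,s')=f_0(z)+\big(1-f_0(z)\big)s-f_0(z)s'.
\]
This map is $\eta$--soft for every $\eta>0$. Indeed, extend the $Z$--coordinate of $b$ arbitrarily. For fixed $z$ the map is affine and onto, so local choices of $(s,s')$ can be glued by a partition of unity.

For $r=2\ell,\dots,2$, define $F_{r-1}=F_r\circ(\id,u_r)$ on $Z\times I^{r-1}$, with $u_r$ given by Lemma \ref{lem:graph}. Here $\dim (Z\times I^{r-1})>2c$, so only case (i) occurs. If $F_r$ is $\eta$--soft, then by uniform continuity we can make $F_{r-1}$ $2\eta$--soft. We end with an $\e$--soft map $F_1:Z\times I\to Y$ which is $f_0$ on $\p Z\times0$.

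Let $F:Z\times I\to\R^\ell$ be a smooth $\e$--approximation of $F_1$, transverse to $g$ and equal to $f_0$ on $\p Z\times 0$. The set $F^{-1}(P)$ has codimension two, so its projection to $Z$ has an open dense complement $\Omega$. Apply Lemma \ref{lem:graph} to $Z$ and $\Omega$, with a constant so small that $F$ varies by less than $\e$ at the scale appearing in (i). Approximate the resulting function very closely by a smooth $u'$, vanishing on $\p Z$, such that $f=F\circ(\id,u')$ is transverse to $g$.

Let $\Theta_0$ be the $(c-1)$--skeleton of $W_i$, and let $\Theta$ be the cone on $\Theta_0$. Let $b:\Theta_0\to Z\times I$ be the projection to $Z$ followed by $(\id,u')$. The map $Fb$ factors through the part of $\Delta_i$ lying over a slightly enlarged copy of $Y$. This part is a cube, so $Fb$ extends to a map $\Theta\to P_i$ with values $O(\e)$--close to $Y$. Since $Y$ is convex, $F_1b$ then extends to a map $\Theta\to Y$ with values $O(\e)$--close to $P_i$. By softness, $b$ extends over $\Theta$ so that $Fb$ is $O(\e)$--close to $P_i$.

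Lemma \ref{lem:graph} now gives $z':\Theta\to Z$, extending the projection on $\Theta_0$. In case (i) the point $f(z')$ is $O(\e)$--close to $P_i$, and in case (ii) it is not in $P$. In both cases it is not in $P_j$ for $j\ne i$.
\end{proof}

\subsection{Construction of a singular concordance}

The normal framing of $N_i$ is a stable framing. So any map of $N_i$ to a connected space $X$ defines a class $[N_i]$ in the reduced stable homotopy group $\pi^s_k(X)$.

\begin{lemma}\label{lem:parity}
The integers $\epsilon_{i,r}$ can be chosen so that $[N_i]\in\pi_k^s(M_i\times I)$ comes from the $h$--skeleton, for every $i$.
\end{lemma}

\begin{proof}
We use the Atiyah--Hirzebruch spectral sequence. The image of $[N_i]$ in $H_k(M_i)$ is zero, which suffices if $k=2$. Let $k\ge3$. For $h<j<k-1$ and any coefficients, admissibility gives
\[
H_j(M_i)\cong H^{k-j}(M_i,\p M_i)=0,
\]
since $2\le k-j<k/2$. So the only obstruction comes from $H_{k-1}(M_i;\Z/2)$, and this group is zero if $M_i$ is closed.

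Otherwise choose disjoint framed arcs $\alpha_r\subset M_i$ from $C_{i,0}$ to $C_{i,r}$. They form a basis of $H_1(M_i,\p M_i)$, so the collapse map $M_i\to\bigvee_rS^{k-1}$ is an isomorphism on $H_{k-1}(\,\cdot\,;\Z/2)$. The obstruction is therefore given by the classes in $\pi_1^s=\Z/2$ of the framed circles $\p(\alpha_r\times I)\subset N_i$. Changing the parity of $\epsilon_{i,r}$ changes the $r$th of these classes and no other.
\end{proof}

\begin{prop}\label{prop:conc}
Admissible links which agree on $\p M$ and have the same Milnor invariants are singularly concordant.
\end{prop}

\begin{proof}
We must extend $N\subset\p Z$ to a link map $M\times I\to Z$. Choose the $\epsilon_{i,r}$ by Lemma \ref{lem:parity}, and apply Propositions \ref{prop:map} and \ref{prop:fill}. We get framed manifolds $W_i\to Z$ with disjoint images and with framed boundaries $N_i$.

\smallskip\noindent\emph{Coning off the skeleta.}
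Let $E_i$ be the union of $W_i$ and the cone on its $h$--skeleton. This space is $h$--connected. By Proposition \ref{prop:fill}, the map $W_i\to Z$ extends to a map $e_i:E_i\to Z$ which misses the other $W_j$. The cones have dimension $h+1$, and $2(h+1)<k+3$. So, by general position, the sets $e_i(E_i)$ are pairwise disjoint.

\smallskip\noindent\emph{The obstruction.}
The obstructions to extending $N_i\to E_i$ over $M_i\times I$ lie in
\[
H^{j+1}(M_i\times I,N_i;\pi_jE_i)\cong H_{k-j}(M_i;\pi_jE_i).
\]
These groups vanish for $j\le h$ by connectivity, and for $h<j<k$ by admissibility. So the map extends over the complement $V_i$ of an open ball in $M_i\times I$. Let $\delta_i\in\pi_kE_i$ be its restriction to the boundary $S^k$ of that ball.

By Lemma \ref{lem:parity} and the cofibration $S^k\to V_i\to M_i\times I$, the class $[N_i]\in\pi_k^s(V_i)$ is the sum of a class from the $h$--skeleton and a multiple of $[S^k]$. Passing to $H_k(V_i)$ shows that this multiple is $\pm[S^k]$. In $E_i$, the $h$--skeleton is null-homotopic and $N_i$ bounds the framed manifold $W_i$. Hence $\delta_i$ is stably trivial.

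If $k=2h$, then $\delta_i=0$ by Freudenthal's theorem, and the proof is complete.

\smallskip\noindent\emph{The odd case.}
Let $k=2h+1$, so that $\dim Z=2c$ and $h+1=c-1\geq 2$. For an $h$--connected space, the kernel of $\pi_{2h+1}\to\pi^s_{2h+1}$ is generated by Whitehead products of elements of $\pi_{h+1}$, by the EHP sequence \cite[Ch.~XII, \S2]{Whitehead}. So $\delta_i$ is a sum of such products.

By Proposition \ref{prop:fill}, we may take $e_i$ to extend over the cone on the $(c-1)$--skeleton of $W_i$. Call the additional open $c$--cells the \emph{caps} of $E_i$. They kill $\pi_{c-1}E_i$. By general position they are immersed and miss $e_j(E_j)$ for $j\ne i$. Caps may meet each other in isolated points.

We null-homotope $e_1\delta_1,\dots,e_n\delta_n$ in turn, so that the $i$th null-homotopy misses the earlier ones, the sets $e_j(E_j)$ for $j\ne i$, and the caps of $E_j$ for $j>i$. At step $i$, let $X$ be the complement in $Z$ of the earlier null-homotopies and of the $e_j(E_j)$, $j\ne i$. Let $Q$ be the part in $X$ of the caps of the $E_j$, $j>i$. It is closed in $X$.

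Since $X$ contains $E_i$ and its caps, every element of $\pi_{c-1}E_i$ dies in $X$. By transversality, its image in $X\setminus Q$ is a sum of based meridian spheres of $Q$. So $e_i\delta_i$ is homotopic in $X\setminus Q$ to a sum of Whitehead products $[\mu,\mu']$ of such meridians.

For each product, the paths which base $\mu$ and $\mu'$ form an arc in $X$ from $Q$ to $Q$. By general position these arcs are embedded and disjoint, and they miss $e_i(E_i)$ and the homotopy just mentioned, which have codimension two. Perform a finger move on $Q$ along each arc. The torus $S^{c-1}\times S^{c-1}$ around one of the two new double points has factors $\mu$ and $\mu'$, so it kills $[\mu,\mu']$. Thus $e_i\delta_i$ is null-homotopic in the complement in $X$ of the new caps. The moves take place in $X\setminus e_i(E_i)$, so the caps keep all their disjointness properties, and the induction continues.
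\end{proof}

\subsection{Classification}

\begin{theo}\label{thm:main}
Two admissible links $M\to B^{k+2}$ which agree on $\p M$ are link-homotopic if and only if they have the same Milnor invariants.
\end{theo}

\begin{proof}
The condition is necessary by Proposition \ref{prop:inv}. It is sufficient by Propositions \ref{prop:conc} and \ref{prop:CH}.
\end{proof}

A $k$--string link $T$ defines an element $\varphi(T)\in\Aut(\RF_n)$, which sends $x_i$ to the image under $\rho_T$ of the $i$th top meridian. This image is the conjugate of $x_i$ by $\lambda_{i,1}$. The map $\varphi$ is multiplicative under stacking. Knowing $\varphi(T)$ is equivalent to knowing the $\lambda_{i,1}$ modulo $A_i$; this purely algebraic fact is the content of \cite[Lem.~4.1]{AMW}.

\begin{theo}\label{thm:sl}
For every $k\ge2$, Milnor invariants classify $k$--string links up to link-homotopy. Every $k$--string link is link-homotopic to a ribbon one, and $\varphi$ induces an isomorphism from the link-homotopy classes of $n$--component $k$--string links onto $\Aut(\RF_n)$.
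\end{theo}

\begin{proof}
By Theorem \ref{thm:main}, it remains to realize any family of longitudes by a ribbon string link. This is contained in \cite[Thm.~5.1]{AMW}, and can be seen as follows. Span the $2n$ boundary spheres by trivial disks. Join the $i$th top disk to the $i$th bottom disk by a thin tube, along an arc which follows a prescribed word in the bottom meridians. The result has the prescribed longitudes. It is ribbon, since the solid tubes cross the balls cut off by the disks in ribbon singularities.
\end{proof}

\begin{cor}
Let $k\ge3$, and let $M$ be closed with $H_j(M)=0$ for $0<j<k/2$. Every link $M\to B^{k+2}$ is link-homotopic to a map which is constant on each component.
\end{cor}

\begin{proof}
There are no longitudes. By Theorem \ref{thm:main}, the link is link-homotopic to the split union of its components, and each of these contracts in its own ball.
\end{proof}

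\section{Optimality of the classification}\label{sec:sharp}

Let $\Sigma$ be a closed connected oriented $(k-1)$--manifold in the interior of $B^{k+1}$. Let $\Sigma\times D^2$ be a tubular neighborhood with the Seifert framing. Put $\Sigma_i=\Sigma\times\{p_i\}$, for distinct interior points $p_1=0,p_2,\dots,p_n$ of $D^2$. A \emph{$\Sigma$--string link} is a link $\sqcup_i\,\Sigma_i\times I\to B^{k+1}\times I$ which is the inclusion on the boundary.

The $\Sigma_i$ bound disjoint Seifert hypersurfaces. These define a map from the group of $\bigcup_i\Sigma_i$ to $\F_n$, which is an isomorphism on nilpotent quotients and kills the push-offs of all loops of $\Sigma_i$. So \eqref{eq:loops} holds, and the definition of Milnor invariants applies to $\Sigma$--string links for every $\Sigma$.

\begin{theo}\label{thm:sharp}
Let $k,n\ge2$. Milnor invariants classify $n$--component $\Sigma$--string links up to link-homotopy if and only if $\Sigma$ is an integral homology sphere.
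\end{theo}

\begin{proof}
If $\Sigma$ is a homology sphere, then $\Sigma$--string links are admissible and Theorem \ref{thm:main} applies. Suppose that it is not. By Poincar\'e duality there are a field $\mathbb F$ and classes $a\in H_p(\Sigma;\mathbb F)$ and $b\in H_q(\Sigma;\mathbb F)$, with $p,q\ge1$ and $p+q=k-1$, such that $a\cdot b\ne0$.

Base all the bottom meridians by a common arc to $\Sigma\times S^1$, followed by arcs in one normal disk, and use the same arcs at the top. Let $\mu$ be the boundary of this disk, as a based loop. Let $T$ be the trace of the rotation of $D^2$ by $2\pi$. As for the classical full twist, its longitudes are all equal to $\mu$ modulo $A_i$, for a suitable direction of rotation.

Next view $B^{k+1}$ as the complement in $S^{k+1}$ of a very small ball around a point $\infty$, and $\mu$ as a loop based at $\infty$. As $S^{k+1}$ is simply connected, there is a loop $R_t$ in $SO(k+2)$, based at the identity, such that $R_t^{-1}(\infty)$ runs along $\mu^{\pm1}$. Let $T'(x,t)=(R_tx,t)$. The diffeomorphism $(x,t)\mapsto(R_t^{-1}x,t)$ turns $T'$ into the product, and the line $\infty\times I$ into the graph of $\mu^{\pm1}$. For the right sign, the longitudes of $T'$ are therefore also equal to $\mu$ modulo $A_i$. So $T$ and $T'$ have the same Milnor invariants.

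Close up the string links in $S^{k+1}\times S^1$, whose homology vanishes in degrees $2,\dots,k$. The cycle $a\times S^1$ on the first component and the cycle $b\times S^1$ on the second then have a linking number in $\mathbb F$, which is invariant under link-homotopy. Let $A$ be a chain in $S^{k+1}$ bounded by $a$.

For the product, the linking number is zero, since $A$ misses $b$ by general position. The diffeomorphism above shows that it is also zero for $T'$. For $T$ it is the intersection number of $A$ with $b\times\p D$, where $D\subset D^2$ is the disk of radius $|p_2|$. Up to sign, this is the intersection number of $a$ with $b\times D$, which is $a\cdot b\ne0$. Hence $T$ and $T'$ are not link-homotopic.
\end{proof}

\begin{remark}\label{rem:range}
Let $k\ge3$, $p=\lceil k/2\rceil$ and $q=k+1-p$. Thicken a Hopf link $S^p\sqcup S^q\subset B^{k+2}$ to $S^p\times D^{q}\sqcup S^q\times D^{p}$, and let $M$ be the boundary. Then $H_j(M)=0$ for $0<j<k/2$, except in the last degree $j=p-1$. The link is closed and bounds disjoint Seifert hypersurfaces, so it has no Milnor invariants. It is not link-homotopic to a split link, since it contains two cycles with linking number one. So the range in Definition \ref{def:adm} cannot be shortened.
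\end{remark}

\appendix

\section{Singular concordance relative to the boundary}\label{app}

We work in the PL category, with triangulations in which the boundary link is PL. General position, collapses and regular neighborhoods are as in \cite{RS}.

\begin{lemma}\label{lem:caps}
Let $0\le p\le m$. Let $U=U_-\cup U_+$ be a union of compact polyhedra, divided into $n$ disjoint closed parts called colors, and let $U_0=U_-\cap U_+$. Suppose that $(U_+,U_0)$ is $(p-1)$--connected and that $(U_-,U_0)$ is $(m-p-1)$--connected. Let $\pi:U\to B^m$ be a PL map, injective on $U_-$ and on $U_+$, with $\pi^{-1}(\p B^m)\subset U_0$.

Let $H:M\times I\to U$ be a homotopy which sends $M_i$ to the $i$th color, is fixed on $\p M$, and sends $\p M$ to $\pi^{-1}(\p B^m)$. If $H_0(M)\subset U_-$ and $H_1(M)\subset U_+$, then $\pi H_0$ and $\pi H_1$ are link-homotopic.
\end{lemma}

\begin{proof}
Homotopies within $U_-$, or within $U_+$, project to link-homotopies. If $p=0$, we can deform $H_0$ within $U_-$ into $U_0$, and then $H$ into $U_+$. The case $p=m$ is symmetric. By the symmetry $p\leftrightarrow m-p$, we may now assume $2\le p\le m-1$.

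Let $A$ be the part of the $p$--skeleton of $U_+$ outside $U_0$, and let $B$ be the part of the $(m-p)$--skeleton of $U_-$ outside $U_0$. The Blakers--Massey theorem states that a homotopy pushout square of an $a$--connected and a $b$--connected map is $(a+b-1)$--cartesian \cite[Thm.~2.3]{Goodwillie}. The inclusions of $U_0\cup A$ in $U_+$ and in $U_-\cup A$ are $p$-- and $(m-p-1)$--connected, so they give a $k$--cartesian square. As $\dim M=k$, we may deform $H_1$ within $U_+$ into $U_0\cup A$, and take $H$ in $U_-\cup A$. Arguing in the same way for $B$, we reduce to the case $U_+=U_0\cup A$ and $U_-=U_0\cup B$.

We now make the homotopy constant on one component at a time. Fix $i$, and let $U_0',A',B'\subset B^m$ be the images of the parts of $U_0,A,B$ of the other colors. The homotopy $\eta=\pi H|_{M_i\times I}$ misses $U_0'$, while $\eta_0$ misses $B'$ and $\eta_1$ misses $A'$. These conditions are open, so we may take $\eta$ generic. Then
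\[
C=\{(x,s)\ :\ \eta(x,s')\in B'\text{ for some }s'\le s\}
\]
has dimension at most $m-p$. Since $p\ge2$, the points of $C\setminus (M_i\times 1)$ which have the same image as another point of $C\cup (M_i\times1)$ form a set of dimension at most $m-p-2$. Let $C_0$ be the part of $C$ on the vertical lines through the closure of this set. Then $\dim C_0\le m-p-1$, and after a small isotopy $A'$ misses $\eta(C_0)$.

The polyhedron $\eta(C)\cup\eta_1(M_i)$ collapses, along the vertical lines, to $\eta(C_0)\cup\eta_1(M_i)$. So there is an ambient isotopy, fixing $\eta_1(M_i)$, $U_0'$ and $\p B^m$, which moves $A'$ off $\eta(C)$. After this isotopy, each track $\eta(x,\cdot)$ meets $A'$ only before it meets $B'$. Hence there is a continuous $\tau:M_i\to I$ such that $\eta$ misses $B'$ for $s\le\tau(x)$ and misses $A'$ for $s\ge\tau(x)$.

Replace both $\eta_0$ and $\eta_1$ by the map $x\mapsto\eta(x,\tau(x))$. Together with the isotopy, this changes the two ends by link-homotopies. The image of the new map misses $U_0'\cup A'\cup B'$. We take it as the $i$th color of $U_0$, remove the $i$th colors of $A$ and $B$, and pass to the next component. After $n$ steps the two ends coincide.
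\end{proof}

\begin{prop}\label{prop:CH}
Singularly concordant links $T,T':M\to B^{k+2}$ are link-homotopic.
\end{prop}

\begin{proof}
Make the concordance a product near $\p B^m\times I$. Triangulate $B^m$ with mesh $\e$, very small compared with the width of this product region and with the distances between the components of the concordance.

For $-1\le p\le m$, let $S_p$ be the union of $\p B^m$ and the $p$--skeleton, and let $S_p^*$ be the complementary subcomplex of the barycentric subdivision. Let $u_p$ be the join coordinate, equal to $1$ on $S_p$ and to $0$ on $S_p^*$, and let $G_p\subset B^m\times I$ be its graph. Then $u_{-1}\le\dots\le u_m=1$. Sliding along join segments at constant height defines an $\e$--small retraction
\[
r_p:(B^m\times I)\setminus\big(S_p\times[0,1)\ \cup\ S_p^*\times(0,1]\big)\to G_p.
\]

We prove the following by induction on $p$. There is a homotopy $H=(z,t):M\times I\to B^m\times I$, fixed on $\p M$, such that:
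\begin{itemize}
\item each $H(M_i\times I)$ is $O(\e)$--close to the $i$th component of the concordance;
\item $t\ge u_p(z)$, $H_0$ lies in $G_p$, and $H_1$ lies in $B^m\times1$;
\item the projections of $H_0$ and $H_1$ to $B^m$ are link-homotopic to $T$ and $T'$.
\end{itemize}
For $p=m$ this is the proposition. For $p=-1$, take the concordance and replace $t$ by $\max(t,u_{-1}(z))$.

Suppose that $H$ is given for $p-1$. Make $z$ generic, adjusting $t$ so as to keep these conditions. Away from $\p M\times I$, the sets $z^{-1}(S_p)$ and $z^{-1}(S^*_p)$ have dimensions at most $p-1$ and $m-p-2$. The sum is less than $k$, so we may assume that their projections to $M$ are disjoint. Choose $\tau:M\to I$ equal to $1$ on the first projection and to $0$ on the second, and cut $M\times I$ along the graph of $\tau$.

On the upper piece, $H$ misses $S_p\times[0,1)$; apply $r_p$ to its points below $G_p$. On the lower piece, $H$ misses $S_p^*\times(0,1]$; apply $r_p$ to its points above $G_p$. Join both pieces by straight lines to the map $x\mapsto r_pH(x,\tau(x))$. The upper piece is the homotopy required for $p$, provided that the two ends of the lower piece have link-homotopic projections.

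The lower piece runs from $G_{p-1}$ to $G_p$ in the slab $\{u_{p-1}\le t\le u_p\}$. These two graphs differ only over the open stars of the barycenters of the interior $p$--simplices $\sigma$. Over such a star, the slab is the join $\sigma*\sigma^*$ of $\sigma$ with its dual cell, with join parameter $t$. In this description $G_{p-1}$ is $\p\sigma*\sigma^*$ and $G_p$ is $\sigma*\p\sigma^*$.

Cut the slab into blocks, according to these stars, the remaining simplices of the barycentric subdivision, and a subdivision of $I$ of mesh $\e$. Let $\widehat U$ be the union of the closed blocks met by the lower piece. It splits into $n$ disjoint colors. Put $U_-=\widehat U\cap G_{p-1}$, $U_+=\widehat U\cap G_p$ and $U_0=U_-\cap U_+$.

Over a star and a maximal interval $J$ of heights, the triad $(\widehat U;U_-,U_+)$ is
\[
(\sigma\times\sigma^*;\ \p\sigma\times\sigma^*,\ \sigma\times\p\sigma^*)\times J
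\]
if $J\subset(0,1)$. If $J$ contains exactly one endpoint of $I$, it deformation retracts to $(\sigma;\p\sigma,\sigma)$ or to $(\sigma^*;\sigma^*,\p\sigma^*)$. If $J=I$, it is an $(m+1)$--ball with its two hemispheres. In all cases $(U_+,U_0)$ is $(p-1)$--connected, $(U_-,U_0)$ is $(m-p-1)$--connected, and $(\widehat U,U_-\cup U_+)$ is $(m-1)$--connected. Since $M\times I$ has dimension $m-1$, the lower piece deforms into $U_-\cup U_+$ relative to its boundary. Lemma \ref{lem:caps} completes the induction.
\end{proof}

\end{document}
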